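\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\avg}{avg}

\title{The Diffusion Time of Random Walks in $d$-Dimensional Space:\\ Order, Constant and Limit Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place $m$ agents uniformly in $\{-n,\dots,n\}^d$, $d\ge3$, and let them perform independent random walks. A message, initially held by one agent, passes between agents at distance at most one. Lam, Liu, Mitzenmacher, Sun and Wang found the time $T$ needed to inform everyone up to polylogarithmic factors, outside a window around $m=n^{d-2}$. We determine $T$ up to a constant factor for every $2\le m\le(2n+1)^d$, and up to a factor $1+o(1)$ whenever $1\ll m\ll n^d$. For $1\ll m=O(n^{d-2}\log^2n)$, a range that contains the whole missing window, we find the limit law of $T$. The phase transition occurs at $m\asymp n^{d-2}\log^2n$. Below it, the limit is a sum of two independent Gumbel variables. At the transition, one of them is replaced by a multiple of the logarithm of an additive martingale limit of branching Brownian motion.
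\end{abstract}

\section{Introduction}

This paper concerns the following diffusion problem. We drop $m$ agents independently and uniformly on a $d$-dimensional box, where they perform independent random walks. One of them holds a message, and an agent receives the message when it comes close to an agent that already has it. The question is how long it takes until all agents have it. With a virus in place of the message, this is a finite version of the infection model of Kesten and Sidoravicius~\cite{KS}, who proved linear spreading on $\Z^d$ at a fixed density of agents.

The closest earlier work is that of Lam, Liu, Mitzenmacher, Sun and Wang~\cite{LLMSW}, which extends the planar bounds of Pettarin et al.~\cite{PPPU} to $d\ge3$. It identifies a sparse and a dense regime and leaves a window between them open. Its proofs are written for $d=3$, where the two bounds in the dense regime differ by a factor of order $\log^{77}n$. Gracar and Stauffer~\cite{GS} removed the logarithms at constant density, for continuous-time walks on the torus. In the frog model uninformed agents do not move. For that model Fukushima and Kubota~\cite{FK} recently found the order of the speed at low density, and suggested branching Brownian motion as a scaling limit. More precise results are known when there is no geometry. Cooper, Frieze and Radzik~\cite{CFR} found the leading constant on random regular graphs, and Janson~\cite{Jan} gave the limit law of the flooding time of the complete graph with exponential edge weights.

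We treat the model of~\cite{LLMSW} in every dimension $d\ge3$. We obtain the order of the diffusion time at all densities up to one, its leading constant at vanishing density, and its limit law up to and including the phase transition.

Several ideas are borrowed. Counting chains of transmissions, and steering a distinguished informed agent towards a target, go back to~\cite{KS}. A branching description of the local spread appears in~\cite{LLMSW}. Matching a forward with a backward branching process is a standard method for epidemics without geometry; see Barbour and Reinert~\cite{BR}. The main work here is to carry out this matching in space. There the forward process may saturate near the source long before it reaches the target, and the same agents can meet repeatedly.

\subsection{The model and the results}

Fix $d\ge3$ and let $V=\{-n,\dots,n\}^d$. A \emph{walk} on $V$ chooses one of the $2d$ directions uniformly at each step, and stays put if the move would leave $V$. Two walks \emph{meet} at a step if their $\ell^1$-distance is at most one.

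\begin{definition}
Let $m$ agents perform independent walks from independent uniform sites. At step $0$ only the first agent, the \emph{source}, is informed. An agent is \emph{active} at step $j$ if it was informed by step $j-1$. An agent becomes informed when it meets an active agent. The \emph{diffusion time} $T$ is the first step at which all agents are informed.
\end{definition}

Write $\lambda=m/|V|$ for the density. The result that we improve is the following.

\begin{theorem}[\cite{LLMSW}]
With probability tending to one, and up to factors polylogarithmic in $n$, the time $T$ is of order $n/\sqrt\lambda$ if $cn^{d-2}\log^2n<m<n^d$, and of order $1/\lambda$ if $m<cn^{d-2}\log^{-2}n$.
\end{theorem}

Our first result removes both the logarithms and the window.

\begin{theorem}[Order]\label{thm:order}
Let $2\le m\le|V|$ and $\Phi=n/\sqrt\lambda+(\log m)/\lambda$. There are constants $c,C>0$, depending only on $d$, such that $c\Phi\le\E T\le C\Phi$. Moreover, $\Pr[T\ge c\Phi]\to1$ as $m\to\infty$, and for every $A$ there is $C_A$ such that $\Pr[T>C_A\Phi]\le m^{-A}$.
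\end{theorem}

Let $G$ be the expected number of visits of simple random walk on $\Z^d$ to its starting point, including time $0$. Put
\[
\kappa_0=\frac1G,\qquad \kappa_1=\frac1{G-1},\qquad \kappa=\kappa_0+\kappa_1,\qquad \beta=\kappa\lambda .
\]
For $d=3$ we have $\kappa\approx2.596$. From now on we use \emph{natural units}: one unit of time is $1/\beta$ steps, and one unit of length is $(d\beta)^{-1/2}$ lattice spacings. The variable $T$ is still counted in steps. In these units a walk resembles standard Brownian motion, reflected in the cube
\[
Q=[-L/2,L/2]^d,\qquad L=(2n+1)\sqrt{d\beta}.
\]
Let $x$ be the starting point of the source, let $y_*$ be a corner of $Q$ farthest from $x$, and let $R=|y_*-x|$ be their Euclidean distance.

\begin{theorem}[Constant]\label{thm:const}
If $m\to\infty$ and $\lambda\to0$, then in probability
\[
\frac{\beta T}{\frac32\log m+\sqrt{\frac14\log^2m+\frac12R^2}}\longrightarrow1 .
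\]
\end{theorem}

The limit law needs more notation. Let $q_t(x,y)$ be the transition density of reflected Brownian motion with respect to the uniform probability measure on $Q$, and put $z_t(x,y)=e^tq_t(x,y)/m$. Writing $\avg$ for the average over $y\in V$, define $t_*$ and $a_n$ by
\[
z_{t_*}(x,y_*)=1,\qquad a_n=2\log m+\log\avg\frac1{q_{t_*}(x,y)} .
\]
Let $B=(B_a(t))$ be a branching Brownian motion (BBM) in $\R^d$, started at $0$, whose particles split in two at rate one. Its additive martingales and their limits are
\[
W_t(\theta)=\sum_ae^{\theta\cdot B_a(t)-\gamma(\theta)t},\qquad W(\theta)=\lim_{t\to\infty}W_t(\theta),\qquad\text{where }\gamma(\theta)=1+\tfrac12|\theta|^2 .
\]
Put $\mu(0)=0$. If $|\theta|<\sqrt2$ and no coordinate of $\theta$ vanishes, put
\begin{align}
f_\theta(h,u)&=\E\exp\Big(-e^{\gamma(\theta)h}\,2^{-d}\sum_{\sigma\in\{\pm1\}^d}e^{\sigma\theta\cdot u}\,W(\sigma\theta)\Big),\notag\\
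e^{\mu(\theta)}&=\prod_{i=1}^d\frac{|\theta_i|}{\pi}\cdot\lim_{h\to\infty}e^h\int_{\R^d}f_\theta(h,u)\,du .\label{eq:mu}
\end{align}
Here $\sigma\theta$ is the coordinatewise product. The limit exists and is positive by Lemma~\ref{lem:bbm}.

\begin{theorem}[Limit law]\label{thm:law}
Let $m\to\infty$ with $m=O(n^{d-2}\log^2n)$. Condition on $x$. Suppose that each coordinate of $x/L$ converges to a point of $(-\frac12,\frac12)\setminus\{0\}$, and that $(y_*-x)/t_*\to\theta$. Then $|\theta|<\sqrt2$, and
\[
\beta T-a_n\ \Longrightarrow\ \mathcal G-\frac{\log W(\theta)}{1+|\theta|^2/2}+\mu(\theta),
\]
where $\mathcal G$ is independent of $W(\theta)$ and $\Pr[\mathcal G\le u]=\exp(-e^{-u})$.
\end{theorem}

The condition on $x$ excludes only a null set of limiting positions, so the theorem covers a uniformly placed source. Since $L^2\asymp m/n^{d-2}$, we get the following picture.
\begin{itemize}
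\item If $m=o(n^{d-2}\log^2n)$, then $T\sim2\log m/(\kappa\lambda)$ and $\theta=0$. As $W(0)$ is exponential, the limit is a sum of two independent Gumbel variables, as in~\cite{Jan}. If $m=o(n^{d-2}\log n)$, then also $q_{t_*}\to1$ uniformly, so $a_n=2\log m+o(1)$.
\item If $m\asymp n^{d-2}\log^2n$, then $\theta\ne0$. Both the leading constant and the limit law depend on the position of the source.
\item If $n^{d-2}\log^2n\ll m\ll n^d$, then $T$ is asymptotically the time needed to reach the farthest corner at a speed of $\sqrt{2\kappa\lambda/d}$ spacings per step.
\end{itemize}
We do not obtain the limit law in the third regime, nor the leading constant at a fixed positive density.

\section{Preliminaries on random walks}

This section fixes notation and collects basic estimates. Its two lemmas are proved in the appendices.

The large parameter in the proofs is the number of agents per unit cube,
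\[
N=\frac m{\max(1,L)^d}\asymp\min(m,\lambda^{1-d/2}).
\]
Unless stated otherwise, $N$ is sufficiently large. Each of $\lambda$, $1/n$ and $1/m$ is $O(N^{-c})$, and a unit cube contains $O(N/\lambda)$ sites. The positive constants $c,C$ may change from line to line. They depend only on $d$ and on parameters declared fixed. We round times to multiples of $\beta$ without comment, and we treat $x$ as given.

Let $\Gamma$ be the group generated by the reflections in the faces of $Q$, and let $F:\R^d\to Q$ be the associated folding map. It does not increase distances, and it maps simple random walk to the walk on $V$. The $j$-step kernel $p_j$ of the latter is therefore symmetric, and
\begin{equation}\label{eq:heat}
\max p_j\le C\big((j+1)^{-d/2}+|V|^{-1}\big).
\end{equation}
This is at most $C\lambda/N$ when $j\ge1/(3\beta)$.

A walk \emph{pinned} at $(t,y)$ consists of two independent walks from $y$, run forward and backward from time $t$. Consider its meetings with a fixed path that take place at least $j$ steps, and at most $\Lambda\ge1$ time units, away from $t$. Since $d\ge3$, their expected number is at most
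\begin{equation}\label{eq:trans}
C\big((j+1)^{-1/2}+\Lambda/m\big).
\end{equation}

The method of images gives
\begin{equation}\label{eq:images}
q_t(x,y)=L^d\sum_{g\in\Gamma}(2\pi t)^{-d/2}e^{-|gy-x|^2/2t}\asymp\max(1,L/\sqrt t)^d\,e^{-|y-x|^2/2t}.
\end{equation}
Thus for $t\ge1$,
\[
ct^{-d/2}\,\bar z_t(x,y)\le z_t(x,y)\le C\bar z_t(x,y),\qquad\text{where }\bar z_t(x,y)=N^{-1}e^{t-|y-x|^2/2t}.
\]
For $t\ge d$, differentiating the sum gives $\partial_t\log z_t\ge\frac12$. If also $|y-x|=O(t)$, all first derivatives of $\log z_t(x,y)$ are bounded.

We mostly work in the \emph{Poisson model}. Let $\nu$ be $m$ times the law of a stationary two-sided walk. In the Poisson model the agents other than the source form a Poisson process of trajectories with intensity $\nu$, called the \emph{cloud}. Let $\mathcal F_t$ be generated by the trajectories of the agents informed by time $t$. Reveal these agents step by step. This shows that, given $\mathcal F_t$, the remaining agents form a Poisson process with intensity $\nu$ restricted to the trajectories that have met no active agent so far.

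Let $v_t(y)$ be the probability, given $\mathcal F_t$, that an independent walk pinned at $(t,y)$ meets no active agent up to time $t$. Then
\begin{equation}\label{eq:U}
\Pr[\beta T\le t]=\E e^{-U_t},\qquad\text{where }U_t=m\avg v_t .
\end{equation}

The next lemma explains the choice of $\beta$.

\begin{lemma}\label{lem:rate}
Let $w$ be a walk started at any site. Let $\Lambda_w(r)$ be the $\nu$-measure of the trajectories that meet $w$ during $(0,r]$. For $r\le2$ we have $\Lambda_w(r)\le C$ and $\E|\Lambda_w(r)-r|\le N^{-c}$.
\end{lemma}

\begin{lemma}\label{lem:bbm}
Fix $\theta_0<\sqrt2$, and let $K$ range over the positive integers.
\begin{enumerate}
\item[(a)] There is $C_0$ such that, with probability at least $1-2e^{-K}$, the BBM has at most $e^{2K}$ particles at time $K$, all within distance $C_0K$ of $0$. We then call it \emph{typical}. For a unit vector $u$, $\max_au\cdot B_a(K)/K\to\sqrt2$ in probability.
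\item[(b)] Almost surely $W_K\to W$ uniformly on $\{|\theta|\le\theta_0\}$, and $\underline W:=\inf_K\inf_{|\theta|\le\theta_0}W_K(\theta)>0$.
\item[(c)] $\Pr[W_K(\theta)\le\eps]\le C\eps^c$ for all $K$, all $\eps>0$ and all $|\theta|\le\theta_0$.
\item[(d)] The limit in \eqref{eq:mu} exists in $(0,\infty)$.
\end{enumerate}
\end{lemma}

\section{Lower bound}

The bound proved in this section is the following. It is sharp above the transition.

\begin{theorem}\label{thm:lower}
For every $\eps>0$ there is $N_0$ such that, as $m\to\infty$ with $N\ge N_0$,
\[
\Pr\big[\beta T\ge(1-\eps)\max(\log m,\,R/\sqrt2)\big]\to1 .
\]
\end{theorem}

The proof in~\cite{LLMSW} uses time intervals so short that the tree of transmissions is subcritical. We instead dominate the informed agents by a supercritical branching process and compute its mean precisely. The same computation drives the later sections.

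\subsection{The local problem}

Divide time into \emph{blocks} with lengths in $[1,2]$. An \emph{individual} is a two-sided trajectory together with a birth step. A trajectory has a \emph{contact} with an individual at step $j$ if $j$ is the first step of its block, after the individual's birth, at which the two meet.

\begin{definition}
The branching process $\xi$ starts from one or more individuals, its \emph{roots}, which are independent walks. The children born to an individual at step $j$ form a Poisson process with intensity $\nu$ restricted to the trajectories that have a contact with it at step $j$. Given the parents' trajectories, these Poisson processes are independent. The \emph{family} of an individual consists of itself and its descendants.
\end{definition}

At the ends of blocks, the positions of the individuals form a branching Markov chain. We will sometimes need a cloud restricted to a set $\Omega$ of trajectories. Call an individual other than a root \emph{spoiled} if it lies outside $\Omega$, or if at or before its birth it has a contact other than the one that gave birth to it.

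\begin{lemma}\label{lem:prune}
The diffusion started from the roots in a cloud of intensity $\nu|_\Omega$ can be coupled with $\xi$ as follows. Every informed agent is an individual, informed at its birth. Conversely, an individual is an informed agent unless it or one of its ancestors is spoiled.
\end{lemma}

\begin{proof}
We use induction on the step $j$. Order the active agents. For an active agent $a$, let $\Omega_{a,j}$ be the set of trajectories in $\Omega$ that have met no active agent before step $j$, and for which $a$ is the first active agent, in this order, met at step $j$. Given the past, the newly informed agents form independent Poisson processes on these disjoint sets. Every trajectory in $\Omega_{a,j}$ has a contact with $a$ at step $j$. So we may take the new agents to be the children of $a$ born at step $j$ that lie in $\Omega_{a,j}$. Any other child born to $a$ at this step is spoiled.
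\end{proof}

A \emph{line} of descent has a \emph{path}, which follows each ancestor until the next one is born. We call the ancestor being followed the \emph{carrier}, and a change of carrier a \emph{hand-over}. By the Mecke formula for Poisson processes, expected numbers of lines are computed with the following weights. Between hand-overs the path is a walk. A hand-over to a given site within one spacing has weight $\lambda$. The past of the new carrier is an independent walk pinned at that site, and we multiply by the indicator that the hand-over is a contact.

Dropping these indicators gives an upper bound, the \emph{free weight}. To be precise, under the free weight the path is the image under $F$ of a simple random walk that may, after each step, make an extra lattice jump $e$ with $\|e\|_1\le1$. Each of these $2d+1$ jumps has weight $\lambda$.

Let $M_{r,r'}(u,u')$ be the expected number of individuals at site $u'$ at time $r'$ in the family of an individual born at $(r,u)$. For a line on a time interval, let $k$ be its number of hand-overs and $D$ the diameter of its path. Let $j_*-1$ be the least number of steps between a hand-over and either another hand-over or an end of the interval, with $j_*=\infty$ if $k=0$. The next two lemmas are proved in Appendix~\ref{app:walks}.

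\begin{lemma}\label{lem:block}
Fix $A$.
\begin{enumerate}
\item[(a)] On an interval with length in $[1,6]$, the free weight of the lines from $u$ to $u'$, counted with the factor $e^{A(k+D)}$, is at most $C\lambda/N$. With the further factor $j_*^{-1/2}$ it is at most $C\sqrt\lambda\cdot\lambda/N$.
\item[(b)] For $\tau\ge1$ let $M^0_\tau=e^\tau\,\E p_{\tau/\beta+J}$, where $J$ is Poisson with mean $\tau\kappa_1/\kappa$. If $[r,r+\tau]$ is a block, then
\[
|M_{r,r+\tau}(u,u')-M^0_\tau(u,u')|\le CN^{-c}(\lambda/N)\,e^{-A|u'-u|}.
\]
\end{enumerate}
\end{lemma}

Since $D\ge|u'-u|$ and $A$ is arbitrary, the bounds in (a) also hold with a factor $e^{-A|u'-u|}$.

\begin{lemma}\label{lem:short}
There is $c_0>0$ such that the following hold for $1\le K\le c_0\log N$.
\begin{enumerate}
\item[(a)] Start $\xi$ at time $0$ from one or two roots. Let $\Omega$ be the set of trajectories that avoid a given set of at most $(2d+1)P$ sites at each step of $[-\Lambda,0]$. The probability that at time $K$ there are at most $P$ individuals, and one of them is spoiled, is at most $CP^2K(N^{-c}+\Lambda/m)$.
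\item[(b)] The family of a root at $x$ can be coupled with a BBM $B$ so that, with probability at least $1-N^{-c}$, its positions at time $K$ are matched bijectively with the points $F(x+B_a(K))$, with errors at most $N^{-c}$.
\end{enumerate}
\end{lemma}

\subsection{From the local to the global process}

Let $\zeta_{r,r'}(u,u')$ be the expected number of contacts, up to time $r'$, between the family of an individual born at $(r,u)$ and an independent walk pinned at $(r',u')$. The trajectories through $(r',u')$ have $\nu$-measure $\lambda$, so
\begin{equation}\label{eq:zeta}
\lambda\zeta_{r,r'}=M_{r,r'}-p_{(r'-r)/\beta}.
\end{equation}

\begin{lemma}\label{lem:mean}
Let $\tau=r'-r$ and $|\theta|\le2$. In (a) and (c), assume that $r$ and $r'$ are ends of blocks.
\begin{enumerate}
\item[(a)] $\sum_{u'}M_{r,r'}(u,u')\,e^{\theta\cdot(u'-u)}\le C\exp\big((\gamma(\theta)+CN^{-c})\tau\big)$.
\item[(b)] If $1\le\tau\le\log^2N$, then $M_{r,r'}(u,u')\le C(\lambda/N)\,e^{\gamma(\theta)\tau-\theta\cdot(u'-u)}$.
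\item[(c)] If $\frac12\log N\le\tau\le\log^2N$ and $|u'-u|\le2\tau$, then $\zeta_{r,r'}(u,u')=(1+O(N^{-c}))\,z_\tau(u,u')$.
\item[(d)] If $0<\tau=\beta j\le1$, then $\zeta_{r,r'}\le C(j^{-1/2}+1/m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a kernel $H$, let $\|H\|$ be the largest row or column sum of $|H(u,u')|e^{\theta\cdot(u'-u)}$. This norm is submultiplicative. Folding does not increase the displacement in any coordinate, so $\|p_j\|\le2^d\exp(\beta j(|\theta|^2/2+C\beta))$. Hence $\|M^0_\tau\|\le Ce^{(\gamma(\theta)+C\beta)\tau}$. Also $M^0_\tau M^0_{\tau'}=M^0_{\tau+\tau'}$.

Suppose that $[r,r']$ consists of $i$ blocks. Write each block kernel as $M^0$ plus an error, and expand the product. By Lemma~\ref{lem:block}(b), the terms with $l$ errors have total norm at most
\[
C\binom il(CN^{-c})^l\,e^{(\gamma(\theta)+C\beta)\tau}.
\]
Summing over $l$ gives (a). Next, in each term use the pointwise bound of Lemma~\ref{lem:block} for one block, row sums to its left and column sums to its right. For $\tau\le\log^2N$ this gives (b) when $r,r'$ are ends of blocks. It also gives
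\begin{equation}\label{eq:MM0}
|M_{r,r'}-M^0_\tau|(u,u')\le CN^{-c}(\lambda/N)\,e^{\gamma(\theta)\tau-\theta\cdot(u'-u)}.
\end{equation}
For general $r,r'$, part (b) follows from Lemma~\ref{lem:block}(a) if $\tau\le6$. Otherwise apply that lemma to an initial and a final interval, with lengths in $[1,3]$, that leave whole blocks in between.

For (c), take $\theta=(u'-u)/\tau$. The right side of \eqref{eq:MM0} is then $O(N^{-c})\lambda z_\tau(u,u')$. Write $p_j(u,u')$ as a sum over the images of $u'$. The values $J>\log^4N$ and the images at distance more than $\log^4N$ from $u$ contribute negligibly, by the Poisson and Gaussian tail bounds. To the other terms we apply the local limit theorem \eqref{eq:lclt}. Each image has the correct parity with probability $\frac12+O(e^{-c\tau})$ over $J$, which cancels the factor $2$ in \eqref{eq:lclt}. Thus
\[
M^0_\tau=(1+O(N^{-c}))\,e^\tau q_\tau/|V|=(1+O(N^{-c}))\,\lambda z_\tau .
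\]
In the same way $p_{\tau/\beta}\le Ce^{-\tau}\lambda z_\tau$, and (c) follows from \eqref{eq:zeta}.

Finally, the free weight gives $\lambda\zeta\le((1+(2d+1)\lambda)^j-1)\max p_j\le C\lambda j\max p_j$. Now \eqref{eq:heat} gives (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
With probability tending to one, the agents other than the source can be included in a cloud of mean size $m+m^{2/3}$. This changes the units by a factor $1+o(1)$. By Lemma~\ref{lem:prune} and Lemma~\ref{lem:mean}(a) with $\theta=0$, the expected number of agents informed by time $(1-\eps)\log m$ is $o(m)$ if $N_0$ is large.

It remains to treat $R/\sqrt2>\log m$. Let $t=(1-\eps)R/\sqrt2$ and $\theta=\sqrt2(y_*-x)/R$. The expected number of informed agents within distance $\eps R/2$ of $y_*$ at time $t$ is at most
\[
C\exp\big((2+CN^{-c})t-\sqrt2(1-\eps/2)R\big)\to0 .
\]
Since $R\ge L/2$, this region contains a fraction of $V$ that is bounded below. So with probability tending to one it contains one of the original agents at time $t$.
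\end{proof}

\section{Upper bound}

We work in the Poisson model and prove the following.

\begin{theorem}\label{thm:upper}
For all $\eps,A>0$ there are $N_0$ and $C$ such that the following holds for $N\ge N_0$. With probability at least $1-m^{-A}$, an independent walk started at any given site meets an active agent by time $(1+\eps)R/\sqrt2+C\log m$.
\end{theorem}

We start with a local result, which computes $v_t(y)$ at times of order $\log N$. It is also the main ingredient of the limit law. We follow the message forward from the source for a time $K$, and we follow the possible informers of the walk at $(t,y)$ backward for a time $K$. We then show that the number of connections between the two groups is nearly Poisson.

Let $K\le c_0\log N$ be a positive integer, and use unit blocks on $[0,K]$. After decreasing $c_0$, Lemmas~\ref{lem:prune} and~\ref{lem:short} couple the informed agents at time $K$ with a BBM $B$. This coupling does not depend on $t$ or $y$. Let $B'$ be an independent BBM, and put
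\[
Z=\sum_{a,b}z_{t-2K}\big(F(x+B_a(K)),\,F(y+B'_b(K))\big),\qquad \hat v_t(y)=\E[e^{-Z}\mid B].
\]

\begin{proposition}\label{prop:poisson}
For every $A\ge1$ there are $c_1,C_1>0$ with the following property. If
\[
C_1\log\log N\le K\le c_1\log N,\qquad t\le A\log N,\qquad 1\le\bar z_t(x,y)\le e^{c_1K},
\]
then $\E|v_t(y)-\hat v_t(y)|\le e^{-c_1K}$.
\end{proposition}

\begin{proof}
Write $\bar z=\bar z_t(x,y)$ and $\theta=(y-x)/t$, and put
\[
\eps=\frac1{2A},\qquad \Theta=e^{\eps K/10},\qquad \Psi(r,u)=\gamma(\theta)r-\theta\cdot(u-x).
\]
We have $\Psi(t,y)=(1-|\theta|^2/2)t=\log(N\bar z)$. Hence $t\ge\log N$ and $1-|\theta|^2/2\ge2\eps$. We take $c_1$ small, so in particular $\bar z\le\Theta$.

\emph{Step 1: the two ends.} Take one or two independent \emph{test walks} pinned at $(t,y)$. Run the diffusion in the cloud backward from them, from time $t$ to time $t-K$. Call the test walks and the agents so reached \emph{targets}, and let $y_b$ be their positions at time $t-K$. Before that time they are independent pinned walks. The rest of the cloud is Poisson with intensity $\nu|_\Omega$, where $\Omega$ contains every trajectory that meets no target during $[t-K,t]$. Couple the diffusion in this rest with an independent copy of $\xi$ started from the source. Let $x_a$ be the positions of $\xi$ at time $K$. From now on we regard the individuals present at time $K$ as the roots.

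By Lemmas~\ref{lem:bbm}(a) and~\ref{lem:short}, the following hold outside an event of probability $Ce^{-cK}$. The points $x_a$ and $y_b$ are matched with independent typical BBMs, one for the source and one for each test walk. No root has a second contact at or before its birth. By \eqref{eq:trans} we may also assume that no root meets a target during $[0,K]\cup[t-K,t]$. At a cost of $C\lambda e^{2K}$, we may assume that no test walk meets an agent exactly at time $t$, and that no target is found exactly at time $t-K$.

On these events the $x_a$ are the positions of the informed agents at time $K$. Moreover, the test walks meet no active agent by time $t$ if and only if no target meets an active agent during $(K,t-K]$.

Put $\omega_a=e^{-\Psi(K,x_a)}$ and $\omega'_b=e^{\Psi(t-K,y_b)-\Psi(t,y)}$. By Lemma~\ref{lem:mean}(a), the sums $\sum_a\omega_a$ and $\sum_b\omega_b'$ have bounded means. So we may assume that both are at most $\Theta$. Let $\mathcal H$ record $\xi$ up to time $K$ and the targets from time $t-K$ on. When we condition on $\mathcal H$, we use only these two bounds and the bounds on the numbers and positions of roots and targets.

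A \emph{chain} from $a$ to $b$ is a contact, during $(K,t-K]$, of the target $b$ with an individual in the family of $a$. We view it as a line from $(K,x_a)$ to $(t-K,y_b)$ whose last hand-over is to $b$. Its weight is $1/\lambda$ times the weight of that line. Its \emph{members} are its carriers other than $a$, including $b$.

\emph{Step 2: most chains are nearly straight.} Call a point $(r,u)$ \emph{central} if
\[
|u-x-r\theta|\le\tfrac\eps2\min(r,t-r).
\]
Call a chain \emph{good} if its path is central at all ends of blocks in $[K,t-K]$. A central point with $K\le r\le t-K$ satisfies
\begin{equation}\label{eq:central}
\eps K\le\Psi(r,u)\le\Psi(t,y)-\eps K .
\end{equation}
Averaged over $\mathcal H$, the expected number of chains through $(r,u)$ is at most
\[
\frac2\lambda\,M_{0,r}(x,u)\sum_{u'}M_{r,t-K}(u,u')\,M_{0,K}(y,u').
\]
Let $(r,u)$ be non-central, and put $\Delta=u-x-r\theta$. We bound $M_{0,r}$ and the sum over $u'$ by Lemma~\ref{lem:mean}(a,b). If $r\le t/2$, we use the parameter $\theta+\frac\eps2\Delta/|\Delta|$ for the first and $\theta$ for the second. If $r>t/2$, we use $\theta$ and $\theta-\frac\eps2\Delta/|\Delta|$. In both cases the result is at most
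\[
C\frac\lambda N\,\bar z\,\exp\Big(\frac{\eps^2}8\min(r,t-r)-\frac\eps2|\Delta|\Big)\le C\frac\lambda N\,\bar z\,e^{-\eps|\Delta|/4}.
\]
Sum over $u$ and $r$, using $|\Delta|\ge\eps K/2$. The expected number of chains that are not good is at most $Ct\bar ze^{-\eps^2K/16}\le e^{-cK}$.

\emph{Step 3: good chains are rarely disturbed.} A \emph{conflict} of a good chain from $a$ to $b$ is one of the following:
\begin{enumerate}
\item[(i)] a contact of a member with an individual, at or before the step at which the member joins the chain, other than the contact by which it joins;
\item[(ii)] a contact of a target $b'\ne b$ with the family of $a$ during $(K,t-K]$;
\item[(iii)] a meeting of a member other than $b$ with a target during $[t-K,t]$.
\end{enumerate}
We claim that, given $\mathcal H$, the expected total number of conflicts is at most $e^{-\eps K/3}$.

First we bound some modified weights. Choose at most two blocks, use the free weight in them, and insert a factor $e^{C(k+D)}$ for each. Then the good chains from $a$ to $b$ have total weight at most
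\begin{equation}\label{eq:insert}
(\log N)^C\,\bar z\,\omega_a\omega'_b .
\end{equation}
Indeed, the chosen blocks cut $[K,t-K]$ into at most five pieces. By Lemmas~\ref{lem:block}(a) and~\ref{lem:mean}(b), a piece from $(r,u)$ to $(r',u')$ has weight at most $C(\lambda/N)e^{\Psi(r',u')-\Psi(r,u)}$. The exponentials telescope. Each junction is central, so it ranges over at most $C(\log N)^dN/\lambda$ sites. This proves \eqref{eq:insert}. A further factor $j_*^{-1/2}$ in one chosen block multiplies the bound by $C\sqrt\lambda$.

By the Mecke formula, the rest of $\xi$ given a chain is dominated by independent families of three kinds. They are the families of the other roots, of each former carrier from its hand-over on, and of the other children born along the path. The mean number of such children is at most $C\lambda$ per step.

Every conflict involves a pinned walk. In (i) it is the past of the member, in (ii) it is the target $b'$, and in (iii) it is the future of the member after it hands over. We choose the block in which the member joins in case (i), and the block in which it hands over in case (iii). If the conflict is with a family that starts on the chain, we also choose the block where that family starts. If $b'$ meets a current carrier, we choose the block of the last hand-over. Use the free weight in the chosen blocks. Then, given the path, the pinned walk is unconstrained and independent of what it has to meet. There are three cases.

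\begin{itemize}
\item \emph{It meets a current carrier, a root before time $K$, or a target as in (iii).} The meeting is at least $j_*-1$ steps from the pinning point. In case (i) this holds because a member has only one contact with its predecessor in the block where it joins. By \eqref{eq:trans}, each pair of a pinned walk and a path contributes at most $C(j_*^{-1/2}+t/m)$.

\item \emph{It is pinned at $(r',u')$ and meets a family started at $(r,u)$, with $0<r'-r\le1$.} We use Lemma~\ref{lem:mean}(d). A root or a former carrier contributes at most $C(j_*^{-1/2}+1/m)$. The children born along the path contribute at most $C\lambda\sum_{j\le1/\beta}(j^{-1/2}+1/m)\le N^{-c}$ in total.

\item \emph{The same, with $r'-r>1$.} By Lemma~\ref{lem:mean}(b), the contribution is at most
\[
C\bar z\cdot e^{-\Psi(r,u)}\cdot e^{\Psi(r',u')-\Psi(t,y)}.
\]
At least one of the two points lies within two spacings of the chain. By \eqref{eq:central}, the factor belonging to such a point is at most $Ce^{2D-\eps K}$. If the other point is a root or a target, its factor sums to at most $\Theta$ over all choices.
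\end{itemize}

There are $O(\log^2N)$ choices of blocks and $O(e^{2K})$ roots and targets. Sums over the hand-overs within a block are absorbed by $e^{Ck}$. So by \eqref{eq:insert} the expected number of conflicts is at most
\[
(\log N)^C\,\Theta^3\big(e^{2K}N^{-c}+\Theta^2e^{-\eps K}\big)\le e^{-\eps K/3},
\]
provided $c_1$ is small and $C_1$ is large. This proves the claim.

\emph{Step 4: Poisson approximation.} If there is no chain, then no target is reached. If there is a good chain without conflicts, then none of its individuals is spoiled, so its target is reached. Thus, up to probability $Ce^{-cK}$, the test walks meet no active agent exactly when there is no good chain.

Let $I_{ab}$ indicate that there is a good chain from $a$ to $b$, and let $\pi_{ab}=\E[I_{ab}\mid\mathcal H]$. Given $\mathcal H$, the variable $I_{ab}$ depends only on the family of $a$ and the walk $b$. We apply Theorem~\ref{thm:agg}, with two pairs being neighbours when they share an entry.

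We have $\pi_{ab}\le C\bar z\omega_a\omega'_b$. By \eqref{eq:central}, $\pi_{ab}=0$ unless $\omega_a,\omega'_b\le e^{-\eps K}$. So $b_1\le C\Theta^5e^{-\eps K}$. Two good chains with the same root and different targets give a conflict of type (ii). Two good chains with the same target give a conflict of type (i) for the one that the target joins later, or for both if they are joined at the same step. So $b_2\le2e^{-\eps K/3}$. For the same reason, $\sum\pi_{ab}$ is within $e^{-\eps K/3}$ of the expected number of good chains.

By Step 2 and Lemma~\ref{lem:mean}(c), we may therefore replace $\sum\pi_{ab}$ by $\sum_{a,b}z_{t-2K}(x_a,y_b)$, with an error of mean at most $Ce^{-cK}$. Since $\log z$ has bounded derivatives, we may also replace the $y_b$ by the matching BBM positions.

Let $\mathcal I$ be the configuration of the informed agents at time $K$. Define $\tilde v(\mathcal I)$ in the same way as $\hat v_t(y)$, with $\mathcal I$ in place of the points $F(x+B_a(K))$. Using $i\in\{1,2\}$ test walks, we have shown that
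\[
\E[v_t(y)^i\phi(\mathcal I)]=\E[\tilde v(\mathcal I)^i\phi(\mathcal I)]+O(e^{-cK})
\]
for every function $\phi$ with values in $[0,1]$. Taking $(i,\phi)=(2,1)$ and $(1,\tilde v)$ gives $\E(v_t(y)-\tilde v(\mathcal I))^2\le Ce^{-cK}$. Finally, $\E|\tilde v(\mathcal I)-\hat v_t(y)|\le Ce^{-cK}$ by the coupling with $B$. The exponents $c$ do not deteriorate as $c_1$ decreases, so the proposition follows.
\end{proof}

To estimate $Z$ we use the following identity, valid for all $\theta,\Delta\in\R^d$:
\begin{equation}\label{eq:square}
\frac{|t\theta+\Delta|^2}{2(t-2K)}=\frac{t|\theta|^2}2+\theta\cdot\Delta+K|\theta|^2+\frac{|\Delta+2K\theta|^2}{2(t-2K)} .
\end{equation}
Take $\theta=(y-x)/t$ and $\Delta=B'_b(K)-B_a(K)$. Folding does not increase distances. So in the setting of the proposition, for typical $B$ and $B'$, \eqref{eq:images} gives
\[
Z\ge c\,e^{-CK^2/t}\,z_t(x,y)\,W_K(\theta)\,W'_K(-\theta),
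\]
where $W'$ is the martingale of $B'$. By Lemma~\ref{lem:bbm}(c), for typical $B$,
\begin{equation}\label{eq:vhat}
\hat v_t(y)\le C\big(e^{-CK^2/t}z_t(x,y)W_K(\theta)\big)^{-c}+2e^{-K}.
\end{equation}

\begin{corollary}\label{cor:behind}
Fix $A\ge1$. There are $c,C>0$ such that if $t\le A\log N$, $(\log N)^C\le H\le N^c$ and $\bar z_t(x,y)\ge H$, then $\E v_t(y)\le H^{-c}$.
\end{corollary}

\begin{proof}
Thinning the cloud by a factor $\rho$ can only increase $\E v_t(y)$. In the new natural units, $t$ becomes $\rho t$ and $|y-x|^2/t$ is unchanged. For $\rho\ge1/(2A)$ the parameter $N$ changes by a bounded factor, and at $\rho=1/(2A)$ we have $\bar z<1$. By continuity we may thus assume that $\bar z_t(x,y)=H$, after replacing $A$ by $2A$.

Take $K=\lceil c_1^{-1}\log H\rceil$. In the stated range of $H$, Proposition~\ref{prop:poisson} applies and $e^{-CK^2/t}z_t(x,y)\ge H^{1/2}$. Now use \eqref{eq:vhat} and Lemma~\ref{lem:bbm}(c).
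\end{proof}

\subsection{Using the local analysis}

Over long distances we let only boundedly many agents transmit at any one time. By transience they hardly deplete the cloud, however long the journey. This replaces the multiscale arguments of~\cite{KS,GS}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Call the given walk $w$. Split the cloud into a main cloud of intensity $(1-\eps)\nu$ and $k$ spare clouds of intensity $\eps\nu/k$, where $k$ will depend only on $d$ and $A$. We use the natural units of the main cloud. This changes times and distances by factors $1+O(\eps)$, which is harmless because $\eps$ is arbitrary.

We proceed in stages of a fixed integer length $\tau$. Each stage begins with a \emph{leader}, initially the source. During the stage we run the diffusion from the leader alone, among the agents of the main cloud that have not yet been used. We stop all transmission as soon as more than $P$ agents are informed in the stage. At the end of the stage these agents count as used, and the one nearest to $w$ becomes the leader. It may be the old leader. Every leader is informed in the true process.

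Let $Y_i$ be the distance from the leader to $w$ after $i$ stages. Call $i$ a \emph{visit} if $Y_i\le Y_*$. We choose the constants $\tau$, $P=e^{2\tau}$, $Y_*$ and $N_0$ large, in this order. We only consider times up to $\Lambda=C(L+\log m)$, for which $\Lambda/m\le N^{-c}$.

At the start of a stage, the unused agents form a Poisson process restricted to avoid at most $(2d+1)P$ sites at each earlier step. So by Lemmas~\ref{lem:prune} and~\ref{lem:short}, whatever the past, the stage is matched with a folded BBM with probability at least $1-\eps/2$. By Lemma~\ref{lem:bbm}(a), this BBM is likely to have a particle that advances $(\sqrt2-\eps)\tau$ towards $w$ and stays within distance $C_0\tau$ of its start. Folding does not increase its distance to $w$, and $w$ itself moves by order $\sqrt\tau$.

Put $\Delta=\max(Y_{i+1}-Y_i,-2\tau)$. If $i$ is not a visit, it follows that $\Delta\le-(\sqrt2-3\eps)\tau$ with conditional probability at least $1-\eps$. In all cases $\Delta$ is at most the sum of the displacements of the old leader and of $w$. These have Gaussian tails on the scale $\sqrt\tau$. So, off visits, the conditional mean of $\Delta$ is at most $-(\sqrt2-6\eps)\tau$. For a small constant $\alpha>0$, the conditional mean of $e^{\alpha\Delta}$ is then at most $e^{-\alpha(\sqrt2-7\eps)\tau}$. At visits it is at most a constant. If $J_i$ counts the visits before $i$, then
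\[
\exp\big(\alpha Y_i+\alpha(\sqrt2-7\eps)\tau i-CJ_i\big)
\]
is a supermartingale. Also $Y_0\le R$. By Markov's inequality, for any $J=O(L+\log m)$, with probability at least $1-m^{-A-1}$ there are $J$ visits before time
\begin{equation}\label{eq:visits}
\frac R{\sqrt2-7\eps}+C(J+\log m).
\end{equation}

\emph{Case 1: $N<m^{1/(10d)}$.} After a visit, the leader meets $w$ at the end of the next stage with conditional probability at least $c\lambda^{d/2}\ge cN^{-3}$, by \eqref{eq:lclt}. Take $J=\lceil m^{2/(5d)}\rceil$. All $J$ trials fail with probability at most $\exp(-cm^{1/(10d)})$. Since $L=(m/N)^{1/d}\ge m^{0.9/d}$, the term $CJ$ in \eqref{eq:visits} is at most $\eps R$.

\emph{Case 2: $N\ge m^{1/(10d)}$.} At a visit we can make an attempt with an unused spare cloud. We describe it in the units of that cloud, with parameters $\lambda'$ and $N'\asymp N$. Wait for one unit of time, and let $x'$ be the position then reached by the leader of the visit. Run the diffusion from this agent in the spare cloud for a time $t=2\log N'$.

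With probability at least $1-1/N'$, the walk $w$ ends within distance $\log N'$ of $x'$. For every such endpoint $y$ we have $\bar z_t(x',y)\ge(N')^{3/4}$. After the wait, $w$ is at any given site with probability at most $C\lambda'/N'$. By reversibility and Corollary~\ref{cor:behind} with $A=2$, the attempt fails to reach $w$ with conditional probability at most
\[
\frac1{N'}+C\frac{\lambda'}{N'}\max_{x'}\sum_{|y-x'|\le\log N'}\E v_t(y)\le N^{-c},
\]
where $c$ depends only on $d$. Make $k$ attempts, each at the first visit after the previous one has ended. They need $J=O(\log m)$ visits, and they all fail with probability at most $N^{-ck}$. This is at most $m^{-A-1}$ for a suitable $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Note that $\beta\Phi\asymp L+\log m$ and $R\asymp L$. First let $m$ be large. With probability $1-e^{-cm}$, the agents other than the source and one given agent contain a cloud of mean size $m/2$. If that cloud has $N<N_0$, then $\lambda$ is bounded below, and thinning by a bounded factor gives $N\ge N_0$. Theorem~\ref{thm:upper} and a union bound over the given agent yield $\Pr[T>C_A\Phi]\le m^{-A}$.

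The lower bound in probability is Theorem~\ref{thm:lower} when $N\ge N_0$. Otherwise $\Phi\asymp n$. In that case, with probability tending to one, some agent starts at least $n/2$ spacings from the source. Its distance to the informed agents decreases by at most three spacings per step.

We turn to expectations. The eigenvalues of the walk are $d^{-1}\sum_i\cos(\pi k_i/(2n+1))$ with $0\le k_i\le2n$, and its eigenfunctions are products of cosines. So $p_j\ge1/(2|V|)$ for $j\ge Cn^2$. From any starting points, two walks therefore meet at least once on average within $C|V|$ steps. Given that they meet in this period, the mean number of meetings is bounded, by \eqref{eq:heat}. So they meet with probability at least $c$, and their expected meeting time is at most $C|V|$.

From any configuration, the expected remaining diffusion time is thus at most $Cm|V|\le Cm^2\Phi$. Together with the tail bound for $A=2$, this gives $\E T\le C\Phi$ for large $m$. For bounded $m$ we have $\Phi\asymp|V|$. The upper bounds then follow from $\E T\le Cm|V|$, and the lower bound from $\Pr[T\le j]\le(2d+1)j/|V|$.
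\end{proof}

\section{The case of few agents}

We now prove Theorem~\ref{thm:law}, working in the Poisson model until the last step. Here $L=O(\log m)$ and $\log N\sim\log m$. By symmetry we assume that all coordinates of $x$ are negative, so that $y_*=(L/2,\dots,L/2)$.

By \eqref{eq:images} we have $q_t(x,y_*)\le C$ for all $t$. Since $z_t$ increases for $t\ge d$, the time $t_*$ is unique for large $m$. It satisfies
\begin{equation}\label{eq:tstar}
t_*-\frac{R^2}{2t_*}=\log m+O(\log\log m).
\end{equation}
In particular $t_*\asymp\log m$ and $|\theta|<\sqrt2$. Fix $\theta_0\in(|\theta|,\sqrt2)$, and write $\gamma=\gamma(\theta)$.

Put $z(y)=z_{t_*}(x,y)$ and $\rho(y)=L|y-y_*|/t_*$. The assumption on $x$ gives $|y_*-x|^2-|y-x|^2\asymp L|y-y_*|$ for $y\in Q$. So by \eqref{eq:images},
\begin{equation}\label{eq:zy}
ce^{c\rho(y)}\le z(y)\le Ce^{C\rho(y)} .
\end{equation}
Consequently
\begin{equation}\label{eq:calU}
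\mathcal U:=e^{a_n-t_*}=m\avg\frac1{z(y)}\asymp m\min(1,t_*/L^2)^d\ge cm(\log N)^{-d}.
\end{equation}

The first lemma describes the uninformed agents shortly after time $t_*$. The second shows that their number then decays at rate one.

\begin{lemma}\label{lem:profile}
The diffusion can be coupled with a BBM so that the following holds. Let $\eps>0$, let $h$ be fixed and large in terms of $\eps$, and let $s=t_*+h$. For large $n$, with probability at least $1-\eps$,
\begin{enumerate}
\item[(a)] $v_s\le\eps+\delta$ for some function $\delta\ge0$ with $\avg\delta\le(\log N)^{-d-3}$;
\item[(b)] $\big|\log(e^hU_s/\mathcal U)-\mu(\theta)+\gamma^{-1}\log W(\theta)\big|\le\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $K=\lceil C_2\log\log N\rceil$ with $C_2$ large. For all $y$ we have $z_s(x,y)\ge e^{h/2}z(y)$, so $\bar z_s(x,y)\ge1$ when $h$ is large. Put $\hat v(y)=\hat v_s(y)$ if $\bar z_s(x,y)\le e^{c_1K}$, and $\hat v(y)=0$ otherwise. By Proposition~\ref{prop:poisson}, Corollary~\ref{cor:behind} and Markov's inequality,
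\begin{equation}\label{eq:close}
\avg|v_s-\hat v|\le(\log N)^{-d-3}
\end{equation}
with probability tending to one. For typical $B$, \eqref{eq:vhat} gives
\begin{equation}\label{eq:dom}
\hat v(y)\le C\big(\underline W\,e^{h/2}z(y)\big)^{-c}+2e^{-K}\qquad\text{for all }y.
\end{equation}
This proves (a).

By \eqref{eq:calU} and \eqref{eq:close}, we have $U_s/\mathcal U=\avg\hat v/\avg(1/z)+o(1)$ in probability. By \eqref{eq:zy} and \eqref{eq:dom}, the sites with $\rho(y)>\rho_0$ contribute at most $C\underline W^{-c}e^{-c\rho_0}+o(1)$ to this ratio. It remains to evaluate $\hat v(y)$ when $\rho(y)$ is bounded.

Write \eqref{eq:images} as $z_s(x,y)=\sum_{g\in\Gamma}z^g$. Let $\theta_g=(gy-x)/s$, and let $\sigma_g\in\{\pm1\}^d$ be the linear part of $g$. Expand $Z$ over $\Gamma$ in the same way. For typical $B$ and $B'$, apply \eqref{eq:square} with $\theta_g$ and $\Delta=\sigma_gB'_b(K)-B_a(K)$. The term of $Z$ belonging to $g$ is at most $e^{CK}z^g$. If $\theta_g$ is bounded, it equals
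\[
(1+o(1))\,z^g\,W_K(\theta_g)\,W'_K(-\sigma_g\theta_g).
\]
The images with $|gy-x|>|y-x|+s^{2/3}$ carry a fraction at most $Ce^{-cs^{1/3}}$ of $z_s(x,y)$. Since $K=O(\log s)$, they can be ignored.

\emph{Case 1: $\theta=0$.} For all remaining images $\theta_g\to0$ uniformly. Hence $z_s(x,y)\sim e^hz(y)$, and by Lemma~\ref{lem:bbm}(b), $Z\sim e^hz(y)W(0)W'(0)$. Since $W'(0)$ is exponential with mean one, $\hat v(y)=(1+e^hz(y)W(0))^{-1}+o(1)$. Therefore, in probability,
\[
\frac{e^hU_s}{\mathcal U}=\frac{\avg\,(e^{-h}+z(y)W(0))^{-1}}{\avg\,z(y)^{-1}}+o(1).
\]
As $z(y)\ge c$, the fraction on the right tends to $1/W(0)$ when $h\to\infty$, uniformly in $n$.

\emph{Case 2: $\theta\ne0$.} Now $L\asymp s$, all coordinates of $\theta$ are positive, and $y=y_*-u$ with $u\in[0,\infty)^d$ bounded. The source is at distance at least $cL$ from the boundary. So the remaining images are the $2^d$ points $y_*-\sigma u$. For each of them $\theta_g\to\theta$. Since $z_{t_*}(x,y_*)=1$, we also have $z^g\to2^{-d}e^{\gamma h+\sigma\theta\cdot u}$. By Lemma~\ref{lem:bbm}(b) and the symmetry $B'\mapsto-B'$,
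\[
\hat v(y)=f_\theta(h',u)+o(1),\qquad\text{where }h'=h+\gamma^{-1}\log W(\theta).
\]
Likewise $z(y)=\prod_i\cosh(\theta_iu_i)+o(1)$. Both limits are even in each $u_i$, and $\int_\R du_i/\cosh(\theta_iu_i)=\pi/\theta_i$. Hence, in probability,
\[
\frac{e^hU_s}{\mathcal U}=W(\theta)^{-1/\gamma}\prod_i\frac{\theta_i}\pi\cdot e^{h'}\int_{\R^d}f_\theta(h',u)\,du+o(1).
\]
Now (b) follows from \eqref{eq:mu}.
\end{proof}

\begin{lemma}\label{lem:last}
Let $s+2\le t=O(\log N)$, and let $\eps$ be a small constant. With probability tending to one, the following implication holds. If $v_s$ satisfies Lemma~\ref{lem:profile}(a) and $U_{s+1}\ge m(\log N)^{-d-1}$, then
\[
\big|\log(U_t/U_{s+1})+t-s-1\big|\le C\eps .
\]
\end{lemma}

\begin{proof}
Consider an interval $(r,r+\tau]$ with $1\le\tau\le2$, and a test walk pinned at $y$ at one of its two ends. Let $\chi(y)$ be the probability, given all agents, that it meets no active agent in the interval. We first show that
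\begin{equation}\label{eq:chi}
|\chi(y)-e^{-\tau}|\le C\|v_r\|_\infty+N^{-c}
\end{equation}
outside an exceptional set of sites whose expected size is at most $N^{-c}|V|$.

Let $\varphi(w)$ be the probability that the test walk meets the trajectory $w$ in the interval. Then $\int\varphi\,d\nu\le C$. Summing over the steps $i\le j$ at which two independent test walks meet $w$, we get
\[
\int\varphi^2d\nu\le C\lambda\sum_{0\le i\le j\le2/\beta}\max p_j\le C(\sqrt\lambda+1/m).
\]
Let $\chi_0(y)$ be the probability, given the cloud, that the test walk meets no agent of the cloud in the interval. By Lemma~\ref{lem:rate} its mean is $e^{-\tau}+O(N^{-c})$. By the formula for Poisson void probabilities, its variance is at most $C\int\varphi^2d\nu$.

The test walk meets the source with a probability whose average over $y$ is $O(1/m)$. Apart from this, $\chi-\chi_0$ lies between $0$ and the sum of $\varphi(w)$ over the agents $w$ that are uninformed at time $r$. Given $\mathcal F_r$, this is a Poisson sum with mean at most $C\|v_r\|_\infty$ and variance at most $\int\varphi^2d\nu$. Chebyshev's inequality proves \eqref{eq:chi}.

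Choose times $s=r_0<r_1<\dots<r_l=t$ with $r_1=s+1$ and all gaps in $[1,2]$. With probability tending to one, all the corresponding exceptional sets have size at most $N^{-c}|V|$, for a smaller $c$. The rest of the argument is deterministic. By \eqref{eq:heat}, running the walk for at least one unit of time maps a function $\delta\ge0$ to a function with the same average and with maximum at most $C(\log N)^d\avg\delta$.

We claim that
\[
v_{r_i}\le2^{1-i}\eps+\delta_i,\qquad\text{with }\delta_i\ge0\text{ and }\avg\delta_i\le(\log N)^{-d-3}+iN^{-c}.
\]
This holds for $i=0,1$. For $i\ge1$, the claim for $i-1$ gives
\begin{equation}\label{eq:sup}
\|v_{r_i}\|_\infty\le2^{2-i}\eps+C(\log N)^{-3}.
\end{equation}
So \eqref{eq:chi}, for the walk pinned at time $r_{i+1}$, gives $\chi\le\frac12$ outside the exceptional set. Now $v_{r_{i+1}}(y)$ is the expectation of $v_{r_i}$ at the earlier end of this walk, on the event that the walk meets no active agent in the interval. Hence the claim for $i$ gives the claim for $i+1$. We take $\delta_{i+1}$ to be the smoothed $\delta_i$ plus the indicator of the exceptional set.

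With the walk pinned at time $r_i$ instead, we have $U_{r_{i+1}}=m\avg(v_{r_i}\chi)$. By \eqref{eq:chi} and \eqref{eq:sup}, for $i\ge1$,
\[
U_{r_{i+1}}=e^{-(r_{i+1}-r_i)}\,U_{r_i}\big(1+O(2^{-i}\eps+\log^{-3}N)\big)+O\big(N^{-c}m\|v_{r_i}\|_\infty\big).
\]
The last term can be absorbed in the previous one. For $i=1$ this follows from the assumption on $U_{s+1}$. For $i\ge2$ it follows by induction, since $m\|v_{r_i}\|_\infty\le C(\log N)^dU_{r_{i-1}}\le C(\log N)^dU_{r_i}$. Multiplying the $O(\log N)$ factors proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Fix $u\in\R$ and let $t=a_n+u=t_*+\log\mathcal U+u$. Apply Lemma~\ref{lem:profile}(a) with $h$, Lemma~\ref{lem:profile}(b) with $h+1$, and then Lemma~\ref{lem:last}. Since $\eps$ is arbitrary, $U_t$ converges in law to $e^{\mu(\theta)-u}W(\theta)^{-1/\gamma}$. By \eqref{eq:U},
\[
\Pr[\beta T-a_n\le u]\to\E\exp\big(-e^{\mu(\theta)-u}\,W(\theta)^{-1/\gamma}\big).
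\]
This is the theorem for the Poisson model.

Let $T_k$ be the diffusion time with exactly $k$ agents. For $2\le k'\le k$ and every step $j$,
\[
\Pr[T_{k'}>j]\ge\frac{k'-1}{k-1}\Pr[T_k>j].
\]
Indeed, suppose that some agent is uninformed in the larger system. By exchangeability, one of the first $k'$ agents is uninformed with conditional probability at least $(k'-1)/(k-1)$. That agent is also uninformed in the smaller system.

So $\Pr[T_m>j]$ lies, up to $o(1)$, between the corresponding probabilities for the Poisson models with means $m\pm m^{2/3}$. Replacing $m$ by $m\pm m^{2/3}$ multiplies $\beta$ by $1+O(m^{-1/3})$. By the bounds on the derivatives of $\log z$, it changes $t_*$ and $a_n$ by $o(1)$. The limit law is continuous, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
The hypotheses say that $N\to\infty$. Passing to a subsequence, we may assume that $L/\log m$ is bounded or tends to infinity.

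In the first case, couple the sources so that $x/L$ converges almost surely to a uniform point. Theorem~\ref{thm:law}, applied along subsequences, shows that $\beta T-a_n$ is tight. By \eqref{eq:calU}, $a_n=t_*+(1+o(1))\log m$. Solving \eqref{eq:tstar} for $t_*$ gives the result.

In the second case, the denominator is asymptotic to $R/\sqrt2$. The lower bound is Theorem~\ref{thm:lower}. For the upper bound, apply Theorem~\ref{thm:upper} to each agent, with a cloud of mean size $(1-\eps)m$ chosen among the other agents, and take a union bound.
\end{proof}

\appendix

\section{Probabilistic tools}

Let $S$ be simple random walk on $\Z^d$, measured in lattice spacings. We use three standard facts; see \cite[Chapter 2]{LL}. First, $\Pr[S_j=v]\le Cj^{-d/2}e^{-c|v|^2/j}$. Second, if $v$ and $v'$ have the same parity, the laws of $v+S_j$ and $v'+S_j$ differ by at most $C|v-v'|/\sqrt j$ in total variation. Third, if $v$ has the parity of $j$ and $|v|\le j^{3/5}$, then
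\begin{equation}\label{eq:lclt}
\Pr[S_j=v]=2\Big(\frac d{2\pi j}\Big)^{d/2}e^{-d|v|^2/2j}\big(1+O(j^{-1/5})\big).
\end{equation}

\begin{theorem}[{\cite[Theorem 1]{AGG}}]\label{thm:agg}
Let $I_\alpha$ be finitely many indicators with means $\pi_\alpha$. Suppose that each $\alpha$ has a set of neighbours $\mathcal N_\alpha\ni\alpha$ such that $I_\alpha$ is independent of $(I_{\alpha'})_{\alpha'\notin\mathcal N_\alpha}$. Then $|\Pr[\sum I_\alpha=0]-e^{-\sum\pi_\alpha}|\le b_1+b_2$, where
\[
b_1=\sum_\alpha\sum_{\alpha'\in\mathcal N_\alpha}\pi_\alpha\pi_{\alpha'},\qquad b_2=\sum_\alpha\sum_{\alpha'\in\mathcal N_\alpha\setminus\{\alpha\}}\E[I_\alpha I_{\alpha'}].
\]
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:bbm}]
(a) The population at time $K$ is geometric with mean $e^K$. The first statement follows from first moments and the Gaussian tail bound. The speed $\sqrt2$ is classical~\cite{McK}.

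(b) Biggins~\cite{Big} proved that the convergence holds almost surely and in mean, uniformly on compact subsets of $\{|\theta|<\sqrt2\}$. So $W$ is continuous with mean one, and it remains to show that it has no zero. Let $p$ be the probability that it has a zero in a given closed ball. A zero of $W$ is also a zero for both subtrees at the first branching, so $p\le p^2$. By continuity, $p<1$ for a small enough ball around any given point. Hence $p=0$ for such balls, and compactness finishes the proof.

(c) Choose $w_0>0$ with $\Pr[\underline W\ge w_0]\ge\frac12$, and let $r$ be a positive integer. With probability at least $1-Ce^{-cr}$, at time $r$ there are at least $e^{r/2}$ particles, all within distance $C_0r$ of $0$, and the subtree of one of them has $\underline W\ge w_0$. Then $W_K(\theta)\ge w_0e^{-Cr}$ for $K\ge r$. If $K<r$, a given particle is within distance $r$ of $0$ at time $K$ with probability at least $1-Ce^{-cr}$, and then $W_K(\theta)\ge e^{-Cr}$. Take $r$ proportional to $\log(1/\eps)$.

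(d) The bound in (c) passes to the limit $W$, so $0<f_\theta(h,u)\le Ce^{-ch-c|u|}$ for $h\ge0$. Let $\mathsf P_r$ be the Brownian semigroup. Decomposing at the first branching, as in~\cite{McK}, gives
\[
f_\theta(h,\cdot)=e^{-h}\mathsf P_hf_\theta(0,\cdot)+\int_0^he^{-(h-r)}\,\mathsf P_{h-r}\big(f_\theta(r,\cdot)^2\big)\,dr .
\]
So $I(h)=e^h\int f_\theta(h,u)\,du$ satisfies $0\le I'(h)=e^h\int f_\theta(h,u)^2du\le Ce^{-ch}I(h)$. It therefore increases to a finite limit.
\end{proof}

\section{Several random walks in the box}\label{app:walks}

Let $\ell=\lfloor N^{c'}\rfloor$, where $c'>0$ is so small that $\ell^{d+2}(\sqrt\lambda+1/n)\le N^{-c'}$. The \emph{boundary layer} consists of the sites within $\ell+2$ spacings of the boundary. A walk from any site is in the boundary layer at step $j$ with probability at most
\begin{equation}\label{eq:layer}
C\ell\big((j+1)^{-1/2}+1/n\big).
\end{equation}

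Let $S'$ be an independent copy of $S$. For $j>\ell$ and a lattice vector $e$ with $\|e\|_1\le1$, put
\[
\eta_j(e)=\Pr\big[\,\|S_j+e+S'_i-S_{j-i}\|_1>1\text{ for }1\le i\le\ell\ \big|\ S\,\big].
\]
This depends only on the last $\ell$ increments of $S$ up to step $j$. We claim that
\begin{equation}\label{eq:kappa}
\E\eta_j(0)=\kappa_0+O(\ell^{-1/2}),\qquad\sum_{e\ne0}\E\eta_j(e)=\kappa_1+O(\ell^{-1/2}).
\end{equation}
The difference of the two walks has the law of $(e+S_{2i})_i$, and replacing $\ell$ by $\infty$ costs $O(\ell^{-1/2})$. If $e=0$, then by parity the condition is that $S$ never returns to $0$. This has probability $1/G$. If $e\ne0$, the condition is that $e+S$ never returns to the set of unit vectors. The walk from $0$ surely visits this set, and it visits each unit vector $G-1$ times on average. Decomposing at its last visit shows that the $2d$ escape probabilities sum to $1/(G-1)$. This proves \eqref{eq:kappa}.

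\begin{proof}[Proof of Lemma~\ref{lem:rate}]
Represent $w$ as a folded copy of $S$, and decompose by the step $j$ of the first meeting. Each step contributes at most $(2d+1)\lambda$, so $\Lambda_w(r)\le C$. If $j>\ell$ and $w$ is outside the boundary layer at step $j$, then by \eqref{eq:trans} this step contributes
\[
\lambda\sum_e\eta_j(e)+O\big(\lambda(\ell^{-1/2}+1/m)\big).
\]
By \eqref{eq:layer}, the other steps contribute $O(\ell(\sqrt\lambda+1/n))$ in expectation. Finally, $\lambda\sum_{\ell<j\le r/\beta}\sum_e\eta_j(e)$ has mean $r+O(N^{-c})$ by \eqref{eq:kappa}. Its variance is $O(\ell\lambda)$, because terms more than $\ell$ steps apart are independent.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
(a) Fix the steps and the jumps of the hand-overs. Let $D_1,D_2$ be the diameters, in natural units, of the underlying simple random walk in the two halves of the interval. Then $e^{AD}\le e^{Ak}(e^{2AD_1}+e^{2AD_2})$ and $\E e^{2AD_i}\le C$. Given the increments in one half, the other half brings the folded path to $u'$ with probability at most $C\lambda/N$, by \eqref{eq:heat}.

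The sum over all choices of hand-overs, with the factor $e^{2Ak}$, is $(1+C\lambda)^{O(1/\lambda)}\le C$. For the second bound, dominate $j_*^{-1/2}$ by a sum over the pair of hand-overs, or the hand-over and the end, that attains the minimum. This gives a factor $C\lambda\sum_{j\le C/\lambda}j^{-1/2}\le C\sqrt\lambda$.

(b) The argument for (a) bounds both kernels by $C(\lambda/N)e^{-2A|u'-u|}$. By taking a geometric mean, it suffices to show that they differ by $O(N^{-c}\lambda/N)$. Call errors of this size negligible, and let $j=\tau/\beta$.

By (a), the lines with $k>\ell$ or $j_*\le\ell+2$ have negligible free weight. So do the lines with a hand-over in the boundary layer. To see this for a hand-over in the first half of the block, use \eqref{eq:layer} there and \eqref{eq:heat} for the second half. For a hand-over in the second half, reverse time, noting that the kernels of a step and of a folded jump are symmetric.

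Consider one of the remaining lines, and a hand-over at step $i$ with jump $e$. Given the path, it is a contact with probability $\eta_i(e)+O(\ell^{-1/2}+1/m)$, by \eqref{eq:trans}. These events are independent for different hand-overs. So, with negligible error, we may give each hand-over the weight $\lambda\eta_i(e)$, and then allow hand-overs in the boundary layer again.

Condition on the jumps and on the $k\ell$ increments that determine these weights. Let $k_1$ be the number of nonzero jumps. Together, these jumps and increments move the unfolded path by at most $k(\ell+1)$ spacings, with the parity of $k\ell+k_1$. We may replace this displacement by that of $k\ell+k_1$ independent steps. Use the total variation bound for half of the remaining increments and \eqref{eq:heat} for the other half. This shows that the path ends at $u'$ with conditional probability
\[
p_{j+k_1}(u,u')+O(\ell^2\sqrt\lambda\cdot\lambda/N).
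\]

The weights $\eta_i(e)$ of different hand-overs depend on disjoint increments, so we can average them using \eqref{eq:kappa}. We then remove the restrictions on $k$ and $j_*$, and replace $\binom jk\lambda^k$ by $(\tau/\kappa)^k/k!$. Up to negligible errors the result is
\[
\sum_{k_0,k_1\ge0}\frac{(\tau\kappa_0/\kappa)^{k_0}}{k_0!}\,\frac{(\tau\kappa_1/\kappa)^{k_1}}{k_1!}\,p_{j+k_1}(u,u')=M^0_\tau(u,u').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
(a) Consider only the first $P$ individuals in order of birth. For such an individual $a$, call a step \emph{crowded} if it is among the first $\ell$ steps of a block, or if another of these individuals, born before that step, is within $2\ell+2$ spacings of $a$. Once both are born, two individuals move independently. So by \eqref{eq:heat} the expected number of crowded steps up to time $K$ is at most $CKP\ell^d$. The mean number of children born to $a$ at these steps is therefore at most $CKP\ell^d\lambda$.

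A child born at any other step can be spoiled only by something that happens at least $\ell$ steps before its birth. By \eqref{eq:trans}, the mean number of such children per step is at most $C\lambda P(\ell^{-1/2}+(\Lambda+K)/m)$. Sum over the steps and over $a$.

(b) Attach to each vertex of the genealogical tree an independent simple random walk and an independent Poisson process of rate one. The walk gives the increments of the unfolded trajectory after birth. A child is unfolded so that it starts within one spacing of its parent. The births of the individual are given by the Poisson process, run with the following clock: at age $r$, the clock shows the total intensity of the individual's children up to that age.

Apply Lemma~\ref{lem:rate} in each block, at the points of a grid of mesh $N^{-c}$, and use the monotonicity of the clock. This gives $c_2>0$ such that, with probability at least $1-N^{-c_2}$, the clock stays within $N^{-c_2}$ of the age up to age $\log N$. By Skorokhod embedding in each coordinate, the walk can be coupled with a Brownian motion with the same accuracy and probability, after decreasing $c_2$.

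Build the BBM from these Brownian motions and Poisson processes. With probability at least $1-N^{-c_0}$ it has at most $N^{3c_0}$ particles at time $K+1$. A union bound makes all the above approximations hold for these particles. Along each line of descent the errors in the birth times add up to at most $N^{3c_0-c_2}$. The probability that the BBM has a birth this close to time $K$ is $O(N^{4c_0-c_2})$. Otherwise the two genealogies agree at time $K$. If $c_0$ is small in terms of $c_2$, the modulus of continuity of Brownian motion shows that corresponding positions differ by at most $N^{-c}$, with probability at least $1-N^{-c}$.
\end{proof}

\end{document}
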